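\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\rep}{Rep}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Aut}{Aut}
\def\CC{\mathbb C}\def\NN{\mathbb N}\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cL{\mathcal L}
\def\cO{\mathcal O}\def\cQ{\mathcal Q}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\PGL{\mathrm{PGL}}
\def\one{\mathbf 1}

\title{Universality for moduli of homogeneous vector bundles on projective spaces}
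\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which schemes occur as moduli spaces of semistable homogeneous vector bundles on $\PP^n$ for each $n\geq4$: they are precisely the projective schemes that can be defined over $\QQ$. Each such scheme is an entire moduli space, and the bundles it parametrises can all be taken slope stable. The proof identifies certain of these moduli spaces with quotients of multigraded Quot schemes. We also show that the moduli spaces on $\PP^2$ are irreducible and normal, and that on $\PP^3$ they can have arbitrarily many irreducible components.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle on $\PP^n$ is called homogeneous if it is equipped with a lift of the action of $\PGL_{n+1}$. The irreducible homogeneous bundles form a discrete set, but iterated extensions of them can vary continuously. If we fix the multiplicities $\alpha$ of the irreducible factors, then the slope semistable homogeneous bundles have a projective moduli space $M_n(\alpha)$, introduced by Ottaviani and Rubei \cite{OR}. This article concerns two questions about these spaces:
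\begin{enumerate}
\item which schemes are isomorphic to some $M_n(\alpha)$?
\item for which $n$ are all the non-empty $M_n(\alpha)$ irreducible?
\end{enumerate}
We answer the first question for every $n\geq4$ and the second for every $n\geq2$.

\subsection{Families of homogeneous bundles}

By work of Bondal and Kapranov \cite{BK}, Hille \cite{hille} and Ottaviani and Rubei \cite{OR}, homogeneous bundles on $\PP^n$ are the representations of an infinite quiver with commutativity relations. Slope semistability becomes a stability condition in the sense of King \cite{king}. Hille found a one-parameter family of rank $24$ on $\PP^2$ (cf.\ \cite{OR} Example 7.3). Recently, Manivel and Hirschowitz \cite{MH} constructed families of arbitrarily large dimension and many rigid bundles, mainly from subquivers that carry no relations. They point out that the effect of the relations is poorly understood. Their list of open problems asks about the irreducibility of the spaces of representations and of indecomposable representations, about the rigid indecomposable bundles, and about the moduli spaces.

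For an arbitrary quiver with relations and an arbitrary stability parameter, one expects arbitrary moduli spaces. Here neither can be chosen. The quiver and its relations depend only on $n$, and the stability parameter is determined by $\alpha$ through the Weyl dimension formula.

\subsection{Universality results}

Our main result is that, for each fixed $n\geq4$, every non-empty projective scheme over $\QQ$ becomes isomorphic over $\CC$ to a moduli space $M_n(\alpha)$ whose points are all slope stable bundles (cf.\ Theorem \ref{thm main}). As every $M_n(\alpha)$ is projective and defined over $\QQ$, no larger class of schemes is possible.

In particular, these moduli spaces satisfy Murphy's law in the sense of Vakil \cite{vakil} for singularities in characteristic zero. It also follows that the Galois group of $\QQ$ acts faithfully on the set of stable homogeneous bundles without first order equivariant deformations (cf.\ Corollary \ref{cor rigid}). This is quite different from the situation for quivers without relations, where a rigid representation is determined by its dimension vector.

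Some restriction on $n$ is necessary. We prove that every non-empty $M_2(\alpha)$ is irreducible and normal, while $M_3(\alpha)$ can have arbitrarily many irreducible components (cf.\ Theorem \ref{thm plane} and Proposition \ref{prop P3}). We do not know whether the main result holds for $n=3$.

\subsection{Multigraded Quot schemes and incidence schemes}

The closest earlier results concern torus actions. Payne \cite{payne} proved Murphy's law for toric vector bundles. Schmiermann \cite{schmiermann} identified the components of the torus fixed locus in the Quot scheme of points on affine $n$-space with incidence schemes, and deduced Murphy's law for these components when $n\geq4$. Both results are statements about singularities up to smooth morphisms, and rely on Mn\"ev's universality theorem (cf.\ \cite{leevakil}).

Our main new tool is a comparison theorem: if such a fixed component has no strictly semistable points, then its geometric invariant theory (GIT) quotient is an entire moduli space $M_n(\alpha)$ (cf.\ Theorem \ref{thm comp}). We take $\alpha$ to be the class of a twisted trivial bundle of very large rank with a few irreducible factors removed, and show that semistability alone forces a bundle of this class to embed in the twisted trivial bundle. We then combine a variant of Schmiermann's identification with von Staudt's constructions and with Reineke's description \cite{reineke} of projective varieties as quiver Grassmannians.

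\subsection*{Notation and conventions}

Schemes are of finite type over $\CC$ unless another base is mentioned. We write $e_1,\dots,e_n$ for the standard basis of $\ZZ^n$ and $|\mu|$ for the sum of the coordinates of $\mu\in\ZZ^n$. We give $\ZZ^n$ the product order. A subset $D$ of an ordered set is a down-set if $\mu\leq\mu'$ and $\mu'\in D$ imply $\mu\in D$, and $\one_D$ denotes its indicator function.

\section{Homogeneous bundles and quiver representations}

\subsection{The quiver with relations}

Let $\PP^n$ be the space of lines in a vector space $V$ and let $\Omega$ be its cotangent bundle. The irreducible homogeneous bundles are the Schur powers $S_\mu\Omega$, where $\mu$ belongs to
\[ \Lambda_n:=\{\mu\in\ZZ^n:\mu_1\geq\cdots\geq\mu_n\}.\]
The bundle $S_\mu\Omega$ has slope $-(n+1)|\mu|/n$ and rank
\begin{equation}\label{weyl}
d(\mu)=\prod_{i<j}\frac{\mu_i-\mu_j+j-i}{j-i}.
\end{equation}

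\begin{defn}
By a module, we mean a finite dimensional $\ZZ^n$-graded module $E=\bigoplus E_\mu$ over $\CC[x_1,\dots,x_n]$, where $x_i$ has degree $e_i$, such that $E_\mu=0$ for $\mu\notin\Lambda_n$. Its dimension vector is the function $\mu\mapsto\dim E_\mu$.
\end{defn}

Equivalently, a module is a representation of the quiver with vertex set $\Lambda_n$ and arrows $\mu\to\mu+e_i$ which satisfies one commutativity relation for each unit square of $\ZZ^n$.

\begin{thm}[\cite{BK,hille,OR}; see \cite{MH} Theorem 13]\label{thm equiv}
The category of homogeneous bundles on $\PP^n$ is $\CC$-linearly equivalent to the category of modules. If $\cE$ corresponds to $E$, then $E_\mu$ is the multiplicity space of $S_\mu\Omega$ in the semisimplification of $\cE$.
\end{thm}

\begin{ex}[cf.\ \cite{MH} Lemma 16]\label{ex box}
For a partition $\lambda=(\lambda_1,\dots,\lambda_n)$, let
\[ \lambda^-:=(\lambda_2,\dots,\lambda_n,0)\quad\text{and}\quad B(\lambda):=\{\mu\in\ZZ^n:\lambda^-\leq\mu\leq\lambda\}\subset\Lambda_n.\]
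The bundle $S_\lambda V^\vee\otimes\cO(-|\lambda|)$ corresponds to the module with a copy of $\CC$ at each point of the box $B(\lambda)$ and the identity on each arrow inside this box.
\end{ex}

\subsection{Semistability and moduli spaces}

For a non-zero dimension vector $\beta$, we define its rank and its level by
\[ \rk\beta:=\sum_\mu d(\mu)\beta(\mu)\quad\text{and}\quad\ell(\beta):=\frac1{\rk\beta}\sum_\mu d(\mu)\beta(\mu)|\mu|.\]
We use the same notation for modules. The bundle corresponding to $E$ has rank $\rk E$ and slope $-(n+1)\ell(E)/n$.

\begin{defn}
A non-zero module $E$ is semistable if $\ell(E')\geq\ell(E)$ for all submodules $0\neq E'\subsetneq E$, and is stable if these inequalities are strict.
\end{defn}

\begin{thm}[\cite{OR} \S7]\label{thm OR}
Let $\cE$ be the homogeneous bundle corresponding to $E$.
\begin{enumerate}
\item $E$ is semistable if and only if $\cE$ is slope semistable.
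\item $E$ is stable if and only if there is an $\SL(V)$-equivariant isomorphism $\cE\cong U_0\otimes\cE'$, where $U_0$ is an irreducible representation of $\SL(V)$ and $\cE'$ is a slope stable $\SL(V)$-equivariant bundle.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor box}
If $D$ is a non-empty proper down-set in $B(\lambda)$, then $\ell(\one_D)<\ell(\one_{B(\lambda)})$.
\end{cor}
\begin{proof}
The module in Example \ref{ex box} is stable by Theorem \ref{thm OR} and has a quotient of dimension vector $\one_D$. For $n=1$, the statement is also immediate, as $B(\lambda)$ is an interval and $d=1$.
\end{proof}

For a dimension vector $\alpha$, let
\[ \rep(\alpha)\subset\bigoplus_{\mu,i}\Hom(\CC^{\alpha(\mu)},\CC^{\alpha(\mu+e_i)})\]
be the closed subscheme defined by the equations $x_ix_j=x_jx_i$. The group $\GL(\alpha):=\prod_\mu\GL_{\alpha(\mu)}$ acts on it by conjugation. The above notion of semistability is King's notion for the integral linear form
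\[ \theta_\alpha(\beta):=\rk\alpha\cdot\rk\beta\cdot(\ell(\beta)-\ell(\alpha)).\]
By \cite{king}, the open subscheme of semistable modules has a good quotient
\[ \rep(\alpha)^{ss}\longrightarrow M_n(\alpha):=\rep(\alpha)/\!/_{\theta_\alpha}\GL(\alpha).\]
This is the moduli space of \cite{OR}, with the scheme structure given by the relations. It is projective, since the quiver has no oriented cycles, and its construction can be carried out over $\QQ$. Over the stable locus, the quotient map is a principal bundle for $\GL(\alpha)/\CC^*$. The tangent space at a stable point $\cE$ is the space $H^1(\cE^\vee\otimes\cE)^{\PGL(V)}$ of equivariant self-extensions.

\section{Comparison with multigraded Quot schemes}

Throughout this section, $n\geq2$ and $W=\CC^r$. We fix a non-zero, non-increasing function $q:\NN^n\to\{0,\dots,r\}$ with finite support $A$.

\begin{defn}\label{def quot}
Let $Y(q)$ be the closed subscheme of a product of Grassmannians parametrising collections $F=(F(a))_{a\in\NN^n}$ of subspaces $F(a)\subset W$ of codimension $q(a)$ such that $F(a)\subset F(a+e_i)$ for all $a$ and $i$. For a subspace $0\neq W'\subset W$, let
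\[ c_F(W'):=\frac1{\dim W'}\sum_{a\in A}\dim\frac{W'}{W'\cap F(a)}.\]
We call $F$ semistable if $c_F(W')\geq c_F(W)$ for all $0\neq W'\subsetneq W$, and stable if these inequalities are strict.
\end{defn}

Thus $Y(q)$ is the Quot scheme of $\ZZ^n$-graded quotients of $W\otimes\CC[x_1,\dots,x_n]$ with Hilbert function $q$. The semistability condition is the usual GIT condition for configurations of subspaces \cite{mumford}.

\begin{thm}\label{thm comp}
Suppose that every semistable point of $Y(q)$ is stable. Then there is a dimension vector $\alpha$ such that
\begin{enumerate}
\item $M_n(\alpha)$ is the categorical quotient of $Y(q)^{ss}$ by $\GL(W)$;
\item every slope semistable homogeneous bundle of dimension vector $\alpha$ is slope stable.
\end{enumerate}
\end{thm}

The proof occupies the rest of this section. The dimension vector depends on two integers $L$ and $N$. We first choose $L$ large, so that in particular $A\subset[0,L]^n$, and then choose $N$ large in terms of $L$. Let
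\[ \lambda:=(N,(n-1)L,\dots,2L,L)\quad\text{and}\quad B:=B(\lambda).\]
The smallest point $\lambda^-=((n-1)L,\dots,L,0)$ of $B$ does not depend on $N$. We regard a function on $A$ as a function on $B$ supported on $\lambda^-+A$, and define
\[ \alpha:=r\one_B-q.\]
For large $N$, we have $\alpha(\lambda)=r$.

\subsection{Degrees of down-sets in a long box}

Let $m:=\ell(\one_B)$. For a function $\beta$ on $B$, we define
\[ \deg\beta:=\sum_{\mu\in B}w(\mu)\beta(\mu)\quad\text{where}\quad w(\mu):=d(\mu)(m-|\mu|).\]
Then $\deg\one_B=0$, and the normalised slope $\nu(\beta):=\deg\beta/\rk\beta$ is equal to $m-\ell(\beta)$. Hence a module $E$ supported on $B$ is semistable if and only if $\nu(E')\leq\nu(E)$ for its non-zero submodules or, equivalently, $\nu(E'')\geq\nu(E)$ for its non-zero quotients.

In this subsection, $L$ is fixed and $N\to\infty$. All constants may depend on $n$, $r$, $q$ and $L$.

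\begin{lemma}\label{lem gap}
We have $m=\frac n{n+1}N+O(1)$. Moreover, there is a constant $c>0$ such that, for large $N$,
\begin{enumerate}
\item $w(\mu)>0$ for all $\mu\in B$ with $\mu_1\leq\lceil N/2\rceil$;
\item $\deg\one_D\geq cN^n$ for every down-set $D\subsetneq B$ containing a point $\mu$ with $\mu_1\geq\lceil N/2\rceil$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write points of $B$ as $(s,y)$, where $\lambda_2\leq s\leq N$ and $y=(y_2,\dots,y_n)$ lies in the box $B':=B(\lambda_2,\dots,\lambda_n)\subset\Lambda_{n-1}$. This box is independent of $N$. Let $d'$ be the rank function on $\Lambda_{n-1}$ and let $m'$ be the level of $\one_{B'}$. By \eqref{weyl},
\[ d(s,y)=\frac{d'(y)}{(n-1)!}f_y(s),\qquad f_y(s):=\prod_{j=2}^n(s-y_j+j-1)=s^{n-1}+\Big(\tbinom n2-|y|\Big)s^{n-2}+\cdots.\]
Summing over $s$, we obtain constants $\gamma_0$ and $\gamma_1$ independent of $y$ such that
\begin{align*}
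\sum_sf_y(s)&=\frac{N^n}n+\Big(\gamma_0-\frac{|y|}{n-1}\Big)N^{n-1}+O(N^{n-2}),\\
\sum_ssf_y(s)&=\frac{N^{n+1}}{n+1}+\Big(\gamma_1-\frac{|y|}n\Big)N^n+O(N^{n-1}).
\end{align*}
Let $R_y$ and $m_y$ be the rank and level of the indicator function of the line $[\lambda_2,N]\times\{y\}$. Then $m_y-|y|$ is the quotient of the second sum by the first. Therefore
\[ R_y=\frac{d'(y)}{n!}N^n+O(N^{n-1})\quad\text{and}\quad m_y=\frac n{n+1}N+\gamma+\kappa|y|+O(N^{-1}),\]
where $\gamma$ is independent of $y$ and
\[ \kappa=1+\frac n{n+1}\Big(\frac n{n-1}-\frac{n+1}n\Big)=\frac{n^2}{n^2-1}>0.\]
As $m$ is the average of the $m_y$ with weights $R_y$, we have $m=\frac n{n+1}N+\gamma+\kappa m'+O(N^{-1})$. This proves the first assertion, and (1) follows because $n/(n+1)\geq2/3$. It also shows that the line over $y$ has degree
\begin{equation}\label{line degree}
\delta_y:=R_y(m-m_y)=\frac\kappa{n!}\,d'(y)(m'-|y|)N^n+O(N^{n-1}).
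\end{equation}

Next we consider the partial sums $\varphi_y(t):=\sum_{s=\lambda_2}^tw(s,y)$. Since $w(s,y)$ has the sign of $m-s-|y|$, the function $\varphi_y$ first increases and then decreases. So its minimum on an interval is attained at an endpoint. The terms with $N/4\leq s\leq N/2$ and statement (1) show that $\varphi_y(\lceil N/2\rceil)$ is at least a positive constant times $N^{n+1}$. Furthermore,
\[ \varphi_y(N-1)=\delta_y+d(N,y)(N+|y|-m)\geq\delta_y+c'N^n\]
for a constant $c'>0$. Hence, for large $N$,
\begin{equation}\label{partial}
\varphi_y(t)\geq\delta_y+c'N^n\quad\text{for }\lceil N/2\rceil\leq t<N.
\end{equation}

Let $D$ be as in (2). It meets each line in an initial segment, and
\[ D':=\{y\in B':(\lceil N/2\rceil,y)\in D\}\]
is a non-empty down-set in $B'$. By (1), the segments over $y\notin D'$ have non-negative degree. By \eqref{partial},
\[ \deg\one_D\geq\sum_{y\in D'}\delta_y+c'N^n\cdot\#\{y\in D':(N,y)\notin D\}.\]
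If $D'=B'$, then the first term is $\deg\one_B=0$. The second is at least $c'N^n$, since a proper down-set does not contain $\lambda$. If $D'\neq B'$, then $\sum_{y\in D'}d'(y)(m'-|y|)>0$ by Corollary \ref{cor box} applied on $\PP^{n-1}$. By \eqref{line degree}, the first term is then at least a positive constant times $N^n$. There are only finitely many possibilities for $D'$, so this proves (2).
\end{proof}

\begin{cor}\label{cor mono}
For large $N$, the following holds. Let $p_0:A\to\{0,\dots,r\}$ be any function and let $p:B\to\NN$ be a non-increasing function with $p(\lambda)=0$ and $p\geq p_0$. Then
\[ \deg p\geq\deg p_0\geq0,\]
and the first inequality is strict unless $p=p_0$.
\end{cor}
\begin{proof}
If $p$ is supported in the region $\mu_1<\lceil N/2\rceil$, this follows from Lemma \ref{lem gap} (1). Otherwise, write $p=\sum_{j\geq1}\one_{D_j}$, where $D_j:=\{\mu:p(\mu)\geq j\}$. Each $D_j$ is a proper down-set. By Lemma \ref{lem gap}, each has non-negative degree and $\deg\one_{D_1}\geq cN^n$. On the other hand, $0\leq\deg p_0=O(N)$, as the finite set $\lambda^-+A$ is independent of $N$. Since $n\geq2$, the result follows.
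\end{proof}

\subsection{Semistable modules and points of the Quot scheme}

Let $\rep(\alpha)^\circ\subset\rep(\alpha)$ be the open subscheme on which the maps
\[ x^{\lambda-\mu}:E_\mu\longrightarrow E_\lambda=W\]
are injective for all $\mu\in B$.

\begin{prop}\label{prop inj}
For large $N$, we have $\rep(\alpha)^{ss}\subset\rep(\alpha)^\circ$.
\end{prop}
\begin{proof}
Let $E$ be a module of dimension vector $\alpha$. The kernels of the maps $x^{\lambda-\mu}$ form a submodule $K$. Their images increase with $\mu$, so $E/K$ has dimension vector $r\one_B-p$, where $p$ is non-increasing, $p(\lambda)=0$ and $p\geq q$. If $K\neq0$, then $p\neq q$, and Corollary \ref{cor mono} gives
\[ \deg(E/K)=-\deg p<-\deg q=\deg E\leq0.\]
As $0<\rk(E/K)<\rk E$, it follows that $\nu(E/K)<\nu(E)$. Hence $E$ is not semistable.
\end{proof}

A point of $\rep(\alpha)^\circ$ with values in a scheme $T$ determines nested subbundles of $W\otimes\cO_T$, namely the images of the maps $x^{\lambda-\mu}$, together with a trivialisation of each of them for $\mu\neq\lambda$. Conversely, such data determine the maps $x_i$, which must be the inclusions. These maps satisfy the relations, because a unit square whose first and last vertices lie in $B$ is contained in $B$. We therefore have a $\GL(W)$-equivariant principal bundle
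\begin{equation}\label{torsor}
\rep(\alpha)^\circ\longrightarrow Y(q)
\end{equation}
with group $\prod_{\mu\neq\lambda}\GL_{\alpha(\mu)}$. We write $E_F$ for the module over $F\in Y(q)$; its component at $\mu\in B$ is $F(\mu-\lambda^-)$.

\begin{prop}\label{prop stab}
If $L$ is large and $N$ is large in terms of $L$, then, for all $F\in Y(q)$,
\begin{enumerate}
\item if $F$ is stable, then $E_F$ is stable;
\item if $F$ is not semistable, then $E_F$ is not semistable.
\end{enumerate}
\end{prop}
\begin{proof}
For a subspace $W'\subset W$ of dimension $s>0$, let $E_F(W')$ be the submodule obtained by intersecting each component of $E_F$ with $W'$. Its dimension vector is $s\one_B-p_{W'}$, where
\[ p_{W'}(a):=\dim W'/(W'\cap F(a))\quad\text{for }a\in A.\]
Let $E'\subset E_F$ be any non-zero submodule. All arrows inside $B$ are injective, so $W':=E'_\lambda$ is non-zero and $E'\subset E_F(W')$. The dimension vector of $E'$ is $s\one_B-p$, with $p$ non-increasing, $p(\lambda)=0$ and $p\geq p_{W'}$. Put $R:=\rk\one_B$. By Corollary \ref{cor mono},
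\[ \nu(E')=\frac{-\deg p}{sR-\rk p}\leq\frac{-\deg p_{W'}}{sR-\rk p_{W'}}=\nu(E_F(W')),\]
with strict inequality unless $E'=E_F(W')$. As $E_F(W)=E_F$, both stability and semistability can be tested on the submodules $E_F(W')$ for $0\neq W'\subsetneq W$.

Now consider the finite set of all pairs $(s,p_0)$ with $1\leq s\leq r$ and $p_0:A\to\{0,\dots,s\}$. As $N\to\infty$, both $m$ and $R$ tend to infinity, while $\rk p_0$ is constant. Hence
\[ \lim_{N\to\infty}\frac{-R}{m\,d(\lambda^-)}\,\nu(s\one_B-p_0)=\frac1s\sum_{a\in A}\frac{d(\lambda^-+a)}{d(\lambda^-)}\,p_0(a).\]
By \eqref{weyl}, we have
\[ \frac{d(\lambda^-+a)}{d(\lambda^-)}=\prod_{i<j}\Big(1+\frac{a_i-a_j}{(j-i)(L+1)}\Big),\]
which tends to $1$ as $L\to\infty$. We can therefore choose $L$, and then $N$, so that every strict inequality between two of the finitely many numbers $\frac1s\sum_ap_0(a)$ gives the opposite strict inequality between the corresponding numbers $\nu(s\one_B-p_0)$. For this choice, $c_F(W')>c_F(W)$ implies $\nu(E_F(W'))<\nu(E_F)$, and $c_F(W')<c_F(W)$ implies $\nu(E_F(W'))>\nu(E_F)$. This proves both statements.
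\end{proof}

\subsection{Slope stability}

By Theorem \ref{thm OR}, a stable module need not correspond to a slope stable bundle, so one more step is required. Let $U:=S_\lambda V^\vee$ and $\cL:=\cO(-|\lambda|)$. By Example \ref{ex box}, the bundle $\cE_F$ corresponding to $E_F$ fits into an exact sequence of homogeneous bundles
\begin{equation}\label{ses}
0\to\cE_F\to U\otimes W\otimes\cL\to\cQ_F\to0,
\end{equation}
where the action on $W$ is trivial and $\cQ_F$ has dimension vector $q$.

\begin{lemma}\label{lem slope}
For large $N$, if $E_F$ is stable, then $\cE_F$ is slope stable.
\end{lemma}
\begin{proof}
The irreducible factors of $\cQ_F$ belong to the finite set of bundles $S_\mu\Omega$ with $\mu\in\lambda^-+A$, which is independent of $N$. As $n\geq2$, Serre duality and Serre vanishing give $H^i(\cQ_F^\vee\otimes\cL)=0$ for $i=0,1$ and large $N$. By \eqref{ses}, there is an isomorphism of representations $\Hom(\cE_F,\cL)^\vee\cong U\otimes W$.

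Write $\cE_F\cong U_0\otimes\cE'$ as in Theorem \ref{thm OR}. Then $U\otimes W\cong U_0\otimes\Hom(\cE',\cL)^\vee$. If $U_1$ is an irreducible summand of the last factor, then $U_0\otimes U_1$ is a sum of copies of $U$. Its Cartan component has multiplicity one, and so $U_0\otimes U_1\cong U$. However, if $U_0$ and $U_1$ were both non-trivial, then $\End U_0$ and $\End U_1$ would both contain the trivial and the adjoint representation, and
\[ \dim\End_{\SL(V)}(U_0\otimes U_1)=\dim\Hom_{\SL(V)}(\End U_0,\End U_1)\geq2.\]
Therefore $U_0$ is either trivial or isomorphic to $U$. In the second case, $\dim U$ divides the rank of $\cE_F$, and hence that of $\cQ_F$. This is impossible for large $N$, as then $0<\rk q<\dim U$. So $U_0$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm comp}]
By Propositions \ref{prop inj} and \ref{prop stab}, the open subscheme $\rep(\alpha)^{ss}$ is the preimage of $Y(q)^{ss}$ under the principal bundle \eqref{torsor}, and it consists of stable modules. By descent, $\GL(\alpha)$-invariant morphisms from $\rep(\alpha)^{ss}$ correspond bijectively to $\GL(W)$-invariant morphisms from $Y(q)^{ss}$. A good quotient is categorical, so this proves (1). Statement (2) follows from Theorem \ref{thm OR} and Lemma \ref{lem slope}.
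\end{proof}

\section{Incidence schemes and universality}

\subsection{Framed incidence schemes}

Let $r\geq3$ and let $b_1,\dots,b_r$ be the standard basis of $W=\CC^r$. A frame is an ordered collection of $r+1$ lines in $W$, any $r$ of which span $W$. The standard frame consists of the lines spanned by $b_0:=b_1+\cdots+b_r$ and $b_1,\dots,b_r$. The orbit map of the standard frame identifies $\PGL(W)$ with the variety of frames.

\begin{defn}
A framed incidence datum consists of a finite set $I\supset\{0,\dots,r\}$, integers $0\leq r_i\leq r$ for $i\in I$ with $r_0=\cdots=r_r=1$, and a set $\Gamma$ of ordered pairs $(i,j)$ of distinct elements of $I$ with $r_i\leq r_j$.

Its incidence scheme $Y$ is the closed subscheme of $\prod_{i\in I}\mathrm{Gr}(r_i,W)$ parametrising collections $(F_i)$ with $F_i\subset F_j$ for all $(i,j)\in\Gamma$. Its framed incidence scheme is the closed subscheme $Z\subset Y$ on which $(F_0,\dots,F_r)$ is the standard frame.
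\end{defn}

\begin{defn}
A drawing of this datum in $\ZZ^k$ is a collection of disjoint non-empty finite sets $C_i\subset\ZZ^k$, for $i\in I$, such that
\begin{enumerate}
\item each $C_i$ is connected in the graph with edges $\{u,u+e_t\}$;
\item for $i\neq j$, there exist $u\in C_i$ and $t$ with $u+e_t\in C_j$ if and only if $(i,j)\in\Gamma$;
\item $C_0,\dots,C_r$ have the same cardinality $H$, and $H>r^2\sum_{i\notin\{0,\dots,r\}}\#C_i$.
\end{enumerate}
\end{defn}

The first half of the next proof is a variant of the description of multigraded Quot schemes in \cite{schmiermann}. Condition (3) is used in the second half to control semistability.

\begin{prop}\label{prop draw}
If a framed incidence datum has a drawing in $\ZZ^{n-1}$, then its framed incidence scheme $Z$ is isomorphic to a moduli space $M_n(\alpha)$ whose points are all slope stable bundles.
\end{prop}
\begin{proof}
For $u\in\ZZ^{n-1}$, consider the points $u^0:=(u,-|u|)$ and $u^1:=(u,1-|u|)$ of $\ZZ^n$. The arrows between points of this form are $u^0\to u^1$ and $u^0\to(u+e_t)^1$ for $t<n$. Hence the sets $\widetilde C_i:=\{u^0,u^1:u\in C_i\}$ are disjoint and connected, and, for $i\neq j$, there is an arrow from $\widetilde C_i$ to $\widetilde C_j$ exactly when $(i,j)\in\Gamma$. After a common translation, we can assume that these sets lie in $\{a\in\NN^n:|a|\in\{h,h+1\}\}$ for some $h>0$. Define $q$ on $\NN^n$ by
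\[ q(a):=\begin{cases}r-r_i&\text{if }a\in\widetilde C_i,\\ r&\text{if }|a|\leq h\text{ and }a\notin\bigcup_i\widetilde C_i,\\ 0&\text{if }|a|>h\text{ and }a\notin\bigcup_i\widetilde C_i.\end{cases}\]
This function is non-zero, non-increasing and finitely supported.

An inclusion between subbundles of the same rank is an equality. Thus, for a point of $Y(q)$ with values in any scheme, the subbundles $F(a)$ with $a\in\widetilde C_i$ all equal a single subbundle $F_i$. The arrows between different sets $\widetilde C_i$ impose the inclusions in $\Gamma$, and the remaining arrows impose no condition. Therefore $Y(q)\cong Y$, equivariantly for $\GL(W)$.

For $W'\subset W$ of dimension $s>0$, let $k(W')$ be the number of indices $0\leq i\leq r$ with $F_i\subset W'$. Each number $\frac1s\dim W'/(W'\cap F_i)$ lies in $[0,1]$, and so
\[ c_F(W')-c_F(W)=2H\Big(\frac{r+1}r-\frac{k(W')}s\Big)+\epsilon,\qquad|\epsilon|\leq2\sum_{i\notin\{0,\dots,r\}}\#C_i<\frac{2H}{r^2}.\]
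If $(F_0,\dots,F_r)$ is a frame, then $k(W')\leq s$ for every proper subspace $W'$. The term in brackets is then at least $1/r$, so $F$ is stable. Otherwise, some hyperplane $W'$ has $k(W')\geq r$. The term in brackets is then at most $-1/(r(r-1))$, so $F$ is not semistable.

It follows that every semistable point is stable, and that $Y(q)^{ss}$ is the preimage of the variety of frames. Hence $Y(q)^{ss}\cong\PGL(W)\times Z$, and we conclude by Theorem \ref{thm comp}.
\end{proof}

\begin{lemma}\label{lem crossbar}
Every framed incidence datum has a drawing in $\ZZ^3$, and so in $\ZZ^k$ for all $k\geq3$.
\end{lemma}
\begin{proof}
Write $I=\{0,\dots,g\}$. For $i\in I$, choose an integer $t_i\geq0$ and let $C_i$ be the union of
\begin{itemize}
\item the row $\{(t,2i,0):-t_i\leq t\leq2g\}$,
\item the column $\{(2i,t,2):0\leq t\leq2g\}$, and
\item the points $(2j,2i,1)$ such that $j=i$ or $(i,j)\in\Gamma$.
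\end{itemize}
No two of the rows and columns are adjacent, and no two points with third coordinate $1$ are adjacent. The point $(2j,2i,1)$ lies directly above the $i$th row and directly below the $j$th column. This gives (1) and (2). For (3), take $t_i=0$ for $i>r$, and choose $t_0,\dots,t_r$ so that $C_0,\dots,C_r$ have the same sufficiently large cardinality.
\end{proof}

\subsection{Projective schemes as framed incidence schemes}

The following lemma is classical and goes back to von Staudt. We call a subspace of $W$ rational if it is defined over $\QQ$.

\begin{lemma}\label{lem staudt}
Every rational subspace of $W$ can be obtained from the lines of the standard frame by finitely many sums and intersections.
\end{lemma}
\begin{proof}
Let $\mathfrak L$ be the set of subspaces obtained in this way. For distinct $1\leq i,j\leq r$, put $P_{ij}(t):=\langle b_i-tb_j\rangle$, and let $W_{ij}\in\mathfrak L$ be the span of the other $r-2$ basis vectors. Let $T$ be the set of $t\in\QQ$ such that $P_{ij}(t)\in\mathfrak L$ for all $i\neq j$. Then $0\in T$, and $-1\in T$ because
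\[ P_{ij}(-1)=\langle b_i,b_j\rangle\cap(\langle b_0\rangle+W_{ij}).\]
For distinct $i,j,k$, we have $P_{ij}(t)=P_{ji}(1/t)$ when $t\neq0$, and
\begin{align*}
P_{ik}(st)&=\langle b_i,b_k\rangle\cap(P_{ij}(s)+P_{jk}(t)),\\
\langle b_i-sb_j-b_k\rangle&=(P_{ij}(s)+\langle b_k\rangle)\cap(P_{ik}(1)+\langle b_j\rangle),\\
P_{ij}(s+t)&=\langle b_i,b_j\rangle\cap(\langle b_i-sb_j-b_k\rangle+P_{kj}(t)).
\end{align*}
As $r\geq3$, the set $T$ is a field, so $T=\QQ$. A rational line spanned by a vector $v$ with $v_i=1$ is the intersection of the subspaces $P_{ij}(-v_j)+W_{ij}$ for $j\neq i$. Finally, every non-zero rational subspace is a sum of rational lines.
\end{proof}

\begin{prop}\label{prop inc}
For every non-empty projective scheme $X$ over $\QQ$, there is a framed incidence datum whose framed incidence scheme is isomorphic to $X_\CC$, by an isomorphism defined over $\QQ$.
\end{prop}
\begin{proof}
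We begin with the construction of \cite{reineke}. After a Veronese embedding, we can assume that $X$ is cut out, as a scheme, by rational quadrics in the space of lines of a vector space $J$ with $\dim J\geq2$. Let $K\subset J\otimes J$ be the non-zero space of symmetric tensors annihilated by these quadrics. Let $\partial_t:K\to J$ be the contractions of the first factor with the elements of a rational basis of $J^\vee$.

We claim that $X_\CC$ represents the functor sending a scheme $T$ to the set of pairs of line subbundles
\begin{equation}\label{pairs}
P\subset K\otimes\cO_T\quad\text{and}\quad P'\subset J\otimes\cO_T\quad\text{with }\partial_t(P)\subset P'\text{ for all }t.
\end{equation}
Indeed, take local generators $z$ of $P$ and $v$ of $P'$, and extend $v$ to a local basis of $J\otimes\cO_T$. The inclusions in \eqref{pairs} say that $z=u\otimes v$ for some $u$. By symmetry, $z=f\,v\otimes v$ for a function $f$, which is a unit since $z$ generates a subbundle. So $P=P'\otimes P'$. This subbundle lies in $K\otimes\cO_T$ exactly when the quadrics vanish on $P'$, which proves the claim.

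Let $W:=K\oplus J$, identified with $\CC^r$ by a rational basis. The subspaces $K$ and $J$ and the graphs $G_t\subset W$ of the maps $\partial_t$ are rational. By Lemma \ref{lem staudt}, they occur in a finite sequence of subspaces that starts with the standard frame and in which every later term is the sum or the intersection of two earlier terms. We introduce an index for each term, with the dimension of that term. For a sum, we require that it contains the two earlier terms; for an intersection, we require that it is contained in them.

Over any base, a subbundle of rank $\dim(S+S')$ containing two constant subspaces $S$ and $S'$ is the constant subbundle $S+S'$, and the analogous statement holds for intersections. By induction, on the framed incidence scheme all these subspaces are constant and have their intended values.

Finally, we introduce indices for the following subspaces, with the stated inclusions:
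\begin{itemize}
\item a line $P\subset K$ and a line $P'\subset J$;
\item a subspace $S$ of dimension $\dim J+1$ containing $P$ and $J$;
\item a subspace $S'$ of dimension $\dim K+1$ containing $K$ and $P'$;
\item for each $t$, a line $P_t$ contained in $G_t$, in $S$ and in $S'$.
\end{itemize}
Over any base, the second and third conditions force $S=P\oplus J$ and $S'=K\oplus P'$. The intersection $G_t\cap S$ is the graph of $\partial_t|_P$, which is a line subbundle, so $P_t$ must equal this graph. It lies in $S'$ if and only if $\partial_t(P)\subset P'$. Hence the framed incidence scheme represents the functor \eqref{pairs}. Every step is defined over $\QQ$.
\end{proof}

\subsection{The universality theorem}

\begin{thm}\label{thm main}
Let $n\geq4$. A non-empty complex scheme is isomorphic to $M_n(\alpha)$ for some $\alpha$ if and only if it is isomorphic to $X_\CC$ for a projective scheme $X$ over $\QQ$. In this case, $\alpha$ can be chosen so that every slope semistable homogeneous bundle of dimension vector $\alpha$ is slope stable.
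\end{thm}
\begin{proof}
We have already noted that $M_n(\alpha)$ is projective and defined over $\QQ$. Conversely, $X_\CC$ is a framed incidence scheme by Proposition \ref{prop inc}. The datum has a drawing in $\ZZ^{n-1}$ by Lemma \ref{lem crossbar}, and so Proposition \ref{prop draw} applies.
\end{proof}

\begin{cor}
Let $n\geq4$.
\begin{enumerate}
\item For every affine scheme $X$ of finite type over $\QQ$, the scheme $X_\CC$ is an open subscheme of a moduli space of slope stable homogeneous bundles on $\PP^n$.
\item The scheme $\rep(\alpha)$ can have arbitrarily many irreducible components whose general points are indecomposable. These components can be generically non-reduced and can have distinct dimensions.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), apply Theorem \ref{thm main} to a projective closure of $X$. For (2), choose a projective scheme with the required properties. For the corresponding $\alpha$, the open subscheme $\rep(\alpha)^{ss}$ consists of stable, and so indecomposable, modules. It is a principal bundle over the chosen scheme for a connected group.
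\end{proof}

We call a homogeneous bundle $\cE$ rigid if $H^1(\cE^\vee\otimes\cE)^{\PGL(V)}=0$.

\begin{cor}\label{cor rigid}
Let $n\geq4$ and let $k$ be a number field. There is a dimension vector $\alpha$ for which there are exactly $[k:\QQ]$ semistable homogeneous bundles on $\PP^n$. They are slope stable, rigid and pairwise non-isomorphic as vector bundles, and $\Aut(\CC)$ permutes them as it permutes the embeddings $k\hookrightarrow\CC$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm main} to $X=\Spec k$. The moduli space consists of $[k:\QQ]$ reduced points, which gives the count and the rigidity. If two of the bundles are isomorphic, then by slope stability the homomorphisms between them form a one-dimensional representation of $\PGL(V)$. This representation is trivial, so the isomorphism is equivariant.

It remains to determine the action of $\Aut(\CC)$. Fix a rational point of $\PP^n$ and a rational Levi factor of its stabiliser. The multiplicity free decomposition $U=\bigoplus_{\mu\in B}U_\mu$ under this Levi factor is defined over $\QQ$. In \eqref{ses}, the subbundle $\cE_F$ is determined by its fibre $\bigoplus_\mu U_\mu\otimes F(\mu-\lambda^-)$ at this point. Therefore its conjugate by $\sigma\in\Aut(\CC)$ is $\cE_{\sigma(F)}$. The result follows, as the isomorphism in Proposition \ref{prop inc} is defined over $\QQ$.
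\end{proof}

\begin{rmk}
Theorem \ref{thm main} describes only the equivariant deformations of the bundles $\cE_F$. We make no assertion about their deformations as ordinary vector bundles.
\end{rmk}

\section{Moduli spaces in dimensions two and three}

\subsection{The projective plane}

We prove irreducibility using Mukai's Chern class argument \cite{mukai}, in the form given in \cite{KLS} \S4. To allow for strictly semistable bundles, we first add a framing as in \cite{ER}.

\begin{thm}\label{thm plane}
Let $n=2$. If $\rep(\alpha)^{ss}$ is non-empty, then it is smooth and irreducible. Hence $M_2(\alpha)$ is an irreducible normal projective variety, which is smooth at its stable points.
\end{thm}
\begin{proof}
For modules $F$ and $E$ of dimension vector $\alpha$, let $\Hom^e(F,E)$ denote the space of linear maps that are homogeneous of degree $e\in\ZZ^2$. Consider the complex $C^\bullet(F,E)$ given by
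\[ \Hom^0(F,E)\xrightarrow{\ d^0\ }\Hom^{e_1}(F,E)\oplus\Hom^{e_2}(F,E)\xrightarrow{\ d^1\ }\Hom^{e_1+e_2}(F,E),\]
where $d^0f=([x_1,f],[x_2,f])$ and $d^1(f_1,f_2)=[x_1,f_2]-[x_2,f_1]$. The dimensions $c_0,c_1,c_2$ of its terms depend only on $\alpha$.

We first show that $d^1$ is surjective if $F$ and $E$ are semistable. Under the trace pairing, the dual of its cokernel is the space of module homomorphisms $E\to F$ of degree $-e_1-e_2$. Suppose that such a homomorphism has non-zero image $F'$. Then $\ell(F')\geq\ell(\alpha)$. The translate of $F'$ by $e_1+e_2$ is a quotient of $E$, so has level at most $\ell(\alpha)$. But this translation preserves $d(\mu)$, so the translate has level $\ell(F')+2$. This is a contradiction.

For $F=E$, the map $d^1$ is the differential of the equations defining $\rep(\alpha)$. Hence $\rep(\alpha)^{ss}$ is smooth of pure dimension $e:=c_1-c_2$.

Next, add to the quiver a vertex $\infty$ with $\alpha(\mu)$ arrows to each vertex $\mu$. A representation of dimension vector $(1,\alpha)$ is a pair $(E,t)$, where $t\in\bigoplus_\mu\Hom(\CC^{\alpha(\mu)},E_\mu)$. Write $\|\beta\|:=\sum_\mu\beta(\mu)$ and use the stability parameter
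\[ \widetilde\theta(\beta_\infty,\beta):=(\|\alpha\|+1)\theta_\alpha(\beta)+\|\beta\|-\|\alpha\|\beta_\infty.\]
Considering the cases $\beta_\infty=0$ and $\beta_\infty=1$ shows that semistability and stability coincide. They hold precisely when $E$ is semistable and the image of $t$ lies in no proper submodule on which $\theta_\alpha$ vanishes.

By \cite{king}, stable pairs have a fine projective moduli space $\widetilde M$. The scheme of stable pairs is open in the product of $\rep(\alpha)^{ss}$ with an affine space of dimension $c_0$, and it is a principal $\GL(\alpha)$-bundle over $\widetilde M$. Therefore $\widetilde M$ is smooth of pure dimension $e$. Every semistable module occurs in a stable pair, as we can take all components of $t$ to be isomorphisms. Thus it suffices to prove that $\widetilde M$ is connected.

Let $(\mathbf E,\mathbf t)$ be the universal pair on $\widetilde M$, normalised to be trivial at $\infty$, and fix a stable pair $(F,s)$. The surjectivity of $d^1$ gives a map of vector bundles
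\[ \cA:=C^0(F,\mathbf E)\oplus\cO\longrightarrow\cB:=\ker d^1\oplus\bigoplus_\mu\mathbf E_\mu^{\oplus\alpha(\mu)},\qquad(f,z)\mapsto(d^0f,\ fs-z\mathbf t),\]
with $\rk\cB-\rk\cA=e-1$. Its kernel at $(E,t)$ is the space of homomorphisms $(F,s)\to(E,t)$. By stability, the map fails to be injective exactly at the point $(F,s)$.

Let $M'$ be a connected component of $\widetilde M$. If $(F,s)\in M'$, then the degeneracy locus on $M'$ is non-empty and has the expected codimension $e$. By the Thom--Porteous formula (\cite{fulton} Theorem 14.4), the $e$th Chern class of $\cB-\cA$ has positive degree on $M'$. If $(F,s)\notin M'$, then the degeneracy locus is empty and this degree is zero. However,
\[ [\cB]-[\cA]=[C^1(F,\mathbf E)]-[C^2(F,\mathbf E)]-[C^0(F,\mathbf E)]-[\cO]+\sum_\mu\alpha(\mu)[\mathbf E_\mu]\]
does not depend on $(F,s)$, since each $C^i(F,\mathbf E)$ is a sum of bundles $\mathbf E_\mu$ with multiplicities determined by $\alpha$. Therefore every stable pair lies in $M'$.

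This proves that $\rep(\alpha)^{ss}$ is irreducible. A good quotient of a smooth irreducible variety is irreducible and normal, and the quotient map is a principal bundle over the stable locus.
\end{proof}

\subsection{Projective three-space}

\begin{prop}\label{prop P3}
For every $k\geq1$, there is a moduli space $M_3(\alpha)$ of slope stable homogeneous bundles which is connected and has exactly $2^k$ irreducible components.
\end{prop}
\begin{proof}
Let $Z_1$ be the scheme parametrising two lines $P_1,P_2$ and two planes $H_1,H_2$ in $\CC^3$ with $P_i\subset H_j$ for all $i$ and $j$. At each of its points, either $P_1=P_2$ or $H_1=H_2$. These two loci are irreducible of dimension four and they meet, so they are the two components of the connected scheme $Z_1$.

The following subsets of $\ZZ^2$ satisfy the first two conditions for a drawing of these incidences:
\begin{align*}
C_{P_1}&=\{(0,0)\},&C_{H_1}&=\{(1,0),(2,0),(3,0),(3,1),(3,2)\},\\
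C_{P_2}&=\{(2,2)\},&C_{H_2}&=\{(0,1),(0,2),(0,3),(1,3),(2,3)\}.
\end{align*}
Take $k$ widely separated translates of this configuration. Add a frame that is involved in no incidence, drawn as four long segments of equal length which are far from each other and from the other sets. This is a drawing in $\ZZ^2$ of a datum with framed incidence scheme $Z_1^k$, and we conclude by Proposition \ref{prop draw}.
\end{proof}

\begin{cor}
For $n\geq2$, all the non-empty moduli spaces $M_n(\alpha)$ are irreducible if and only if $n=2$.
\end{cor}

\begin{rmk}
The hypothesis $n\geq4$ in Theorem \ref{thm main} is used only in Lemma \ref{lem crossbar}. Theorem \ref{thm comp} holds for $n=3$, but an incidence graph with a drawing in $\ZZ^2$ is planar. Our argument therefore does not decide whether every projective scheme over $\QQ$ occurs on $\PP^3$.
\end{rmk}

\end{document}
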